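# The RVQ beamforming limit is a gamma tail and its tangent line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the large-system formula for MIMO beamforming with random vector quantization (RVQ), and of the optimality of RVQ among all codebooks. The key observation is that the quantiles of the received power, suitably parametrized, are concave in every finite dimension. The first branch of the formula is the tail exponent of a gamma variable. Concavity forces the second branch to be the tangent line to the first. The proof uses no limiting eigenvalue distribution and assumes no result of random matrix theory.

## 1. The theorem

Let $H$ be an $m\times n$ matrix with independent $\mathcal{CN}(0,1)$ entries. A *codebook* is a list of unit vectors $v_1,\dots,v_M\in\mathbb C^n$, either deterministic or independent of $H$. In *RVQ* the $v_j$ are independent and uniform on the unit sphere. For a fixed SNR $\rho>0$, the received power and the rate difference are

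$$
\gamma_n=\max_{j\le M}\frac{\|Hv_j\|^2}{n},\qquad 
\Delta_n=\log(1+\rho n\gamma_n)-\log(\rho n).
$$

Let $n\to\infty$ with

$$
m/n\to r\in(0,\infty),\qquad (\log_2M)/n\to\beta\in[0,\infty).
$$

In the notation of [1], $n=N_t$, $m=N_r$, $M=2^B$, $r=\bar N_r$ and $\beta=\bar B$. The dependence between different $n$ is arbitrary. In particular, the channels may be corners of one infinite array, as in [1].

Put

$$
\beta_*=\frac1{\log 2}\Big(r\log\frac{\sqrt r}{1+\sqrt r}+\sqrt r\Big).
$$

For $\beta\le\beta_*$, let $\gamma$ be the solution in $[r,\infty)$ of

$$
\gamma^re^{-\gamma}=2^{-\beta}(r/e)^r. \tag{1}
$$

For $\beta\ge\beta_*$, let

$$
\gamma=(1+\sqrt r)^2-\exp\Big\{\tfrac r2\log r-(r-1)\log(1+\sqrt r)+\sqrt r-\beta\log2\Big\}. \tag{2}
$$

A sequence is *exponentially small* if it is $O(e^{-cn})$ for some $c>0$. We say $X_n\to x$ *exponentially* if $\mathbb P(|X_n-x|>\varepsilon)$ is exponentially small for every $\varepsilon>0$.

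**Theorem.**

**(a)** For RVQ, $\gamma_n\to\gamma$ and $\Delta_n\to\log\gamma$.

**(b)** For any sequence of codebooks, $(\gamma_n-\gamma)^+\to0$ and $(\Delta_n-\log\gamma)^+\to0$.

All these limits hold exponentially, almost surely, and in mean square. Almost surely, they also hold in conditional mean square, given either the channels or the codebooks.

Part (a) is the main theorem of Santipach and Honig [1, Theorem 3], and (b) is their Theorem 4. Their Theorems 1 and 2, for a single receive antenna, are recovered in Section 5.

## 2. Previous proofs and what is new

The formula and the optimality statement are due to Santipach and Honig [1] and to Dai, Liu and Rider [2]. Both papers build on the CDMA analysis in [3]. I know of three routes to the result.

* **Santipach and Honig** condition on the spectrum of $H^*H$. They use the Marchenko–Pastur law, the limit of the largest eigenvalue, a change of measure and the Berry–Esseen theorem. They then optimize using the Stieltjes transform and evaluate a logarithmic integral. For that integral, the reduction to quantiles, and Theorem 4, they refer to analogous proofs elsewhere.
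* **Dai, Liu and Rider** also start from the Marchenko–Pastur law and the convergence of the extreme eigenvalues and their moments. They prove a large deviation theorem conditional on the spectrum, and compute its rate function separately. They also treat the minimum over the codebook, which is not considered here.
* **Guionnet and Maïda** [4] determine the asymptotics of rank-one spherical integrals. The formula can be deduced from their theorem by inserting the Marchenko–Pastur law and the extreme eigenvalue limits, and applying the Gärtner–Ellis theorem. The main difficulty then lies in their theorem.

Each route first proves a large deviation result for a given spectrum and then evaluates a spectral expression. The range $\beta>\beta_*$ is the delicate one, because the optimal Gaussian tilt reaches the edge of the spectrum.

**What is new is the proof, which removes both stages.** The range $\beta\le\beta_*$ needs only the joint law of $\|Hv\|^2$ and $\|Hw\|^2$ for two vectors. The range $\beta>\beta_*$ needs no further tail estimate, since a concave function is squeezed between a chord and a tangent that coincide. The closed forms (1) and (2) come from a single derivative.

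Beyond elementary probability, we use two textbook inequalities.

* **Brunn–Minkowski** [5]. For nonempty compact convex $K,L\subset\mathbb R^d$ and $0\le\theta\le1$,
$$\operatorname{vol}((1-\theta)K+\theta L)^{1/d}\ge(1-\theta)\operatorname{vol}(K)^{1/d}+\theta\operatorname{vol}(L)^{1/d}.$$
* **Gaussian concentration** [6, Theorem 5.6]. If a real function $F$ is 1-Lipschitz for the Frobenius norm, then $\mathbb P(|F(H)-\mathbb EF(H)|\ge t)\le2e^{-t^2}$ for $t>0$. (The real coordinates of $H$ have variance $1/2$.)

Several of the devices are borrowed. Viewing a Hermitian form as a projection of a simplex is standard; see [7]. Strengthening a second moment bound by concentration goes back to Frieze [8]. The bidiagonal reduction in Step 3 is Silverstein's [9]. The union bound converse appears for one receive antenna in [10].

## 3. The shape of the formula

The function

$$
\phi(x)=(x/r)^re^{r-x},\qquad x\ge r,
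$$

decreases strictly from $1$ to $0$. Let $\psi:(0,1]\to[r,\infty)$ be its inverse, and put

$$
x_*=r+\sqrt r,\qquad u_*=\phi(x_*)=2^{-\beta_*}.
$$

Since $\phi'(x)=\phi(x)(r-x)/x$, we have $\psi'(u_*)=-(1+\sqrt r)/u_*$. Continue $\psi$ to the left of $u_*$ by its tangent line:

$$
g(u)=\begin{cases}\psi(u),&u_*\le u\le1,\\[2pt] (1+\sqrt r)^2-(1+\sqrt r)\,u/u_*,&0\le u\le u_*.\end{cases}
$$

Equations (1) and (2) say exactly that $\gamma=g(2^{-\beta})$.

We now define the finite-dimensional counterpart of $g$. Assume $n\ge2$, let $\sigma$ be the uniform probability measure on the unit sphere of $\mathbb C^n$, and set

$$
f(v)=\|Hv\|^2/n,\qquad \lambda=\max f,\qquad p(x)=\sigma\{f\ge x\}.
$$

For $0\le u<1$, let

$$
Q_n(u)=\max\{x\le\lambda:\ p(x)\ge u^{n-1}\},\qquad g_n(u)=\mathbb E\,Q_n(u).
$$

The maximum exists because $p$ is nonincreasing and left-continuous, with $p(0)=1$. We have $Q_n(0)=\lambda$. For $u>0$, the inequality $Q_n(u)\ge x$ is equivalent to $p(x)\ge u^{n-1}$, and

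$$
\sigma\{f>Q_n(u)\}\le u^{n-1}\le\sigma\{f\ge Q_n(u)\}. \tag{3}
$$

Steps 1–3 below show that $Q_n(u)\to g(u)$. Step 4 passes to codebooks.

Write $G_k$ for a sum of $k$ independent exponential variables of mean one. For a unit vector $v$, the variable $\|Hv\|^2$ has the law of $G_m$. A vector with law $\sigma$ is a normalized Gaussian vector, so the squared moduli of its coordinates are uniform on the simplex

$$
T=\Big\{y\in[0,1]^n:\sum_i y_i=1\Big\}.
$$

In particular, each of them has density $(n-1)(1-q)^{n-2}$ on $0\le q\le1$.

## 4. Proof

### Step 1. The quantile is concave and concentrated

In an eigenbasis of $H^*H$, the function $f$ equals $\sum_i\lambda_iy_i$, where the $\lambda_i$ are the eigenvalues of $H^*H/n$ and $y$ is uniform on $T$. Thus $p(x)$ is the normalized $(n-1)$-dimensional volume of

$$
K_x=\Big\{y\in T:\sum_i\lambda_iy_i\ge x\Big\}.
$$

For $x,x'\le\lambda$ these sets are nonempty, compact and convex, and

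$$
K_{(1-\theta)x+\theta x'}\supseteq(1-\theta)K_x+\theta K_{x'}.
$$

Take $x=Q_n(u)$ and $x'=Q_n(u')$. Brunn–Minkowski gives

$$
p\big((1-\theta)x+\theta x'\big)^{1/(n-1)}\ge(1-\theta)u+\theta u'.
$$

Hence $Q_n$ is concave for every $H$, and so $g_n$ is concave.

Replacing $H$ by $H'$ changes each $\|Hv\|$ by at most $\|H-H'\|_F$. The same is therefore true of $\sqrt{nQ_n(u)}$, which is a quantile or the maximum of $\|Hv\|$. By Gaussian concentration, $\sqrt{Q_n(u)}$ deviates from its mean by $\varepsilon$ or more with probability at most $2e^{-n\varepsilon^2}$. Its variance is then at most $2/n$, so its mean is within $\sqrt{2/n}$ of $\sqrt{g_n(u)}$. Consequently

$$
\sqrt{Q_n(u)}-\sqrt{g_n(u)}\to0\quad\text{exponentially}. \tag{4}
$$

### Step 2. Two moments give the first branch

Fix $x>r$, and put

$$
s=r/x\in(0,1),\qquad A_n=s^{-m}e^{-n(x-r)}=\phi(x)^ne^{o(n)}.
$$

*First moment.* We have $\mathbb E\,p(x)=\mathbb P(G_m\ge nx)$. Chernoff's bound with parameter $1-s$ shows that this is at most $A_n$. The gamma density shows that it is at least $(nx)^{m-1}e^{-nx}/(m-1)!$. By Stirling's formula,

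$$
\mathbb E\,p(x)=\phi(x)^ne^{o(n)}. \tag{5}
$$

*Second moment.* Suppose also that $x\le x_*$, that is, $(x-r)^2\le r$. Fix unit vectors $v,w$ and let $q=|v^*w|^2$. The matrix $vv^*+ww^*$ has eigenvalues $1\pm\sqrt q$, and its other eigenvalues vanish. So $S=\|Hv\|^2+\|Hw\|^2$ has the law of $(1+\sqrt q)G_m+(1-\sqrt q)G_m'$, with $G_m'$ an independent copy of $G_m$. Therefore

$$
\mathbb E\,e^{tS}=\big((1-t)^2-qt^2\big)^{-m}
$$

whenever $0\le t<1$ and $(1-t)^2>qt^2$.

By the intermediate value theorem, choose $t\in[0,1-s]$ with $(1-t)^2-qt^2=s^2$. Then

$$
2s(1-t-s)\le(1-t)^2-s^2=qt^2\le q(1-s)^2.
$$

Multiplying by $x/s$ gives

$$
2(x-r)-2tx\le q\,\frac{(x-r)^2}{r}\le q.
$$

Chernoff's bound now yields

$$
\mathbb P\big(f(v)\ge x,\ f(w)\ge x\big)\le e^{-2tnx}s^{-2m}\le A_n^2\,e^{nq}.
$$

Average over independent $v,w$ with law $\sigma$, and use $1-q\le e^{-q}$:

$$
\mathbb E\,p(x)^2\le A_n^2\,(n-1)\int_0^1e^{nq}(1-q)^{n-2}\,dq\le e^2nA_n^2. \tag{6}
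$$

*Conclusion.* Fix $u\in[u_*,1)$. If $x>\psi(u)$, then $\phi(x)<u$. Markov's inequality and (5) give

$$
\mathbb P(Q_n(u)\ge x)\le u^{1-n}\,\mathbb E\,p(x)\to0.
$$

By (4), $\limsup g_n(u)\le x$.

If $r<x<\psi(u)$, then $x<x_*$ and $\phi(x)>u$. By (5), $\frac12\mathbb E\,p(x)\ge u^{n-1}$ for large $n$. The Paley–Zygmund inequality, (5) and (6) give

$$
\mathbb P(Q_n(u)\ge x)\ge\mathbb P\big(p(x)\ge\tfrac12\mathbb E\,p(x)\big)\ge\frac{(\mathbb E\,p(x))^2}{4\,\mathbb E\,p(x)^2}\ge e^{-o(n)}.
$$

This is not exponentially small along any subsequence, so (4) forces $\liminf g_n(u)\ge x$. We have proved

$$
g_n(u)\to\psi(u)\qquad(u_*\le u<1). \tag{7}
$$

### Step 3. Concavity gives the second branch

We need one value at the far end of the curve:

$$
\liminf g_n(0)\ge(1+\sqrt r)^2. \tag{8}
$$

This is the classical lower bound on the norm of a Gaussian matrix, and we include its proof.

Rotate the first column of $H$ to $(a_1,0,\dots,0)^{\mathsf T}$ by a unitary map on the left. Then rotate the rest of the first row to $(b_1,0,\dots,0)$ by a unitary map on columns $2,\dots,n$. Here $a_1,b_1\ge0$. Each map depends only on the entries being reduced, so the remaining $(m-1)\times(n-1)$ block is again standard Gaussian. Repeat in that block.

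After a fixed number $k$ of rounds, the top left $k\times k$ corner is bidiagonal. Its diagonal entries satisfy $a_i^2\sim G_{m-i+1}$ and its superdiagonal entries satisfy $b_i^2\sim G_{n-i}$. Testing this corner on the constant unit vector gives

$$
\sqrt\lambda\ \ge\ \frac{a_1+\dots+a_k+b_1+\dots+b_{k-1}}{k\sqrt n}.
$$

By the law of large numbers, the right side tends in probability to $\sqrt r+1-1/k$. Since $k$ is arbitrary, (8) follows.

Now let $0\le u<u_*$ and $0<h<1-u_*$. Concavity of $g_n$ gives

$$
\Big(1-\frac u{u_*}\Big)g_n(0)+\frac u{u_*}\,g_n(u_*)\ \le\ g_n(u)\ \le\ g_n(u_*)+(u-u_*)\,\frac{g_n(u_*+h)-g_n(u_*)}h .
$$

Let $n\to\infty$ and then $h\downarrow0$. By (7), the right side tends to $\psi(u_*)+(u-u_*)\psi'(u_*)=g(u)$. By (7) and (8), the lower limit of the left side is at least

$$
\Big(1-\frac u{u_*}\Big)g(0)+\frac u{u_*}\,g(u_*)=g(u).
$$

Thus $g_n\to g$ on all of $[0,1)$. By (4),

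$$
Q_n(u)\to g(u)\quad\text{exponentially, for every }u\in[0,1). \tag{9}
$$

### Step 4. From quantiles to codebooks

*Upper bound, for every codebook.* Let $0<u<2^{-\beta}$. For unitary $U$, the map $H\mapsto HU$ preserves both the law of $H$ and the value of $Q_n(u)$. Hence $\mathbb P(f(v)>Q_n(u))$ is the same for every unit vector $v$. Averaging over $v$ and using (3) shows that it is at most $u^{n-1}$. Therefore

$$
\mathbb P(\gamma_n>Q_n(u))\le Mu^{n-1},
$$

which is exponentially small. Since $g$ is continuous and $u$ may be arbitrarily close to $2^{-\beta}$, (9) shows that $(\gamma_n-\gamma)^+\to0$ exponentially.

*Lower bound, for RVQ.* Suppose $\beta>0$, and let $2^{-\beta}<u<1$. Given $H$, the codewords are independent, so (3) gives

$$
\mathbb P(\gamma_n<Q_n(u))\le(1-u^{n-1})^M\le\exp(-Mu^{n-1}).
$$

This too is exponentially small. Taking $u$ close to $2^{-\beta}$ in (9) shows that $(\gamma-\gamma_n)^+\to0$ exponentially. If $\beta=0$, use instead $\gamma_n\ge f(v_1)\sim G_m/n$, which tends to $r=\gamma$ exponentially by Chernoff's bound.

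Since $\Delta_n=\log(\gamma_n+1/(\rho n))$ and $\gamma>0$, all the limits in (a) and (b) hold exponentially.

*The other modes of convergence.* Let $Z_n\ge0$ be the absolute error in any one of these limits. Then $Z_n\le C(n+\|H\|_F^2)$ for a constant $C$, so $\mathbb EZ_n^4$ grows at most polynomially. By Cauchy–Schwarz,

$$
\sum_n\mathbb E\big[Z_n^2\mathbf 1_{\{Z_n>\varepsilon\}}\big]<\infty\qquad\text{for every }\varepsilon>0.
$$

For any $\sigma$-field $\mathcal F$, the terms $\mathbb E[Z_n^2\mathbf 1_{\{Z_n>\varepsilon\}}\mid\mathcal F]$ are therefore almost surely summable. So $\limsup\mathbb E[Z_n^2\mid\mathcal F]\le\varepsilon^2$, and hence $\mathbb E[Z_n^2\mid\mathcal F]\to0$ almost surely.

The trivial $\sigma$-field gives mean square convergence, and the full one gives almost sure convergence. Those generated by the channels or by the codebooks give the conditional statements. This proves the theorem. $\blacksquare$

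## 5. Remarks

**The quantile form.** In [1] the limit is also written as $\lim F^{-1}(1-1/M)$, where $F$ is the distribution function of $f$ given $H$. For $0<u<2^{-\beta}<u'<1$ and large $n$, (3) places this quantile between $Q_n(u')$ and $Q_n(u)$. By (9) and Borel–Cantelli, it tends to $\gamma$ almost surely whenever $\beta>0$.

**One receive antenna.** If $m=1$, then $p(x)=(1-x/\lambda)^{n-1}$ on $[0,\lambda]$ and $n\lambda\sim G_n$. Hence $Q_n(u)=\lambda(1-u)$, and (9) holds with $g(u)=1-u$. For $\beta>0$, Step 4 applies unchanged. It gives the rate difference $\log(1-2^{-\beta})$ and its optimality, which are Theorems 1 and 2 of [1].

**Why the formula changes at $\beta_*$.** We have $\phi''(x)=\phi(x)\big((x-r)^2-r\big)/x^2$, so $x_*$ is the inflection point of $\phi$. To the left of $u_*$ the function $\psi$ is strictly convex and cannot be a limit of concave functions. The gamma tail thus gives the right answer on exactly the range that concavity permits.
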